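\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\cH{{\mathcal H}}

\begin{document}

\title{\vspace{-0.5in}A short proof of Dirac's theorem for non-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.3in}

\begin{abstract}
F\"uredi, Kostochka and Luo determined the minimum degree that forces a hamiltonian Berge cycle in a set system on $n\geq 15$ points. We give a short, self-contained proof of their theorem and show that it holds for all $n\geq 3$. The same argument yields their minimum degree conditions for long Berge paths and cycles.
\end{abstract}

\section{Introduction}

\subsection{Hamiltonian cycles in graphs}

The model for the results of this note is the following theorem.

\begin{thm}[Dirac~\cite{D}]
Every graph with $n\geq 3$ vertices and minimum degree at least $n/2$ has a hamiltonian cycle.
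\end{thm}

Its textbook proof, which goes back to Ore~\cite{Ore}, takes a few lines. An edge-maximal counterexample has a hamiltonian path $v_1\dots v_n$. No index $i$ makes both $v_1v_{i+1}$ and $v_iv_n$ edges, so one end of the path has degree at most $(n-1)/2$. Our aim is to carry this proof over to set systems with as little change as possible.

\subsection{Earlier results on Berge cycles}

A {\em hypergraph} $\cH$ consists of a finite nonempty vertex set $V(\cH)$ and a family of distinct subsets of it, the {\em edges}. Edges may have any size; in particular, singletons are allowed. We write $\deg(v)$ for the number of edges containing $v$, $\delta(\cH)$ for the minimum degree, and $[m]$ for $\{1,\dots,m\}$.

A {\bf Berge path} is a sequence $v_1,e_1,v_2,\dots,e_{p-1},v_p$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$ for all $i\in[p-1]$. Its {\em vertices} are $v_1,\dots,v_p$, and its {\em ends} are $v_1$ and $v_p$. If $p\geq 2$, then adding a further edge that contains both ends gives a {\bf Berge cycle} of length $p$. The path or cycle is {\bf hamiltonian} if $p=|V(\cH)|$.

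Degree conditions for Berge cycles in uniform hypergraphs go back to Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}. Kostochka, Luo and McCourt~\cite{KLM} found the exact hamiltonian threshold for every uniformity, and Chen, Jin and Wei~\cite{CJW} recently proved a transversal version of that result.

The non-uniform problem was solved by F\"uredi, Kostochka and Luo~\cite{FKL}, who proved Theorem~\ref{main} below for $n\geq 15$. They pass to a graph by matching hyperedges to pairs, bound its minimum degree by a theorem of Erd\H{o}s, and show that it belongs to one of five classes of nonhamiltonian graphs. Each class is then modified with the help of the Bondy--Chv\'atal closure. Salia~\cite{Salia} used rotations of Berge paths to prove a stronger, P\'osa-type theorem for $n>40$.

The proof below needs no auxiliary graph, no analysis of near-extremal configurations and no quoted theorem, and it treats odd and even $n$ together.

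\section{Results}

We prove the theorem of F\"uredi, Kostochka and Luo without the restriction $n\geq 15$.

\begin{thm}\label{main}
Let $\cH$ be a hypergraph on $n\geq 3$ vertices, and put $t=\lfloor (n-1)/2\rfloor$. If
\[
\delta(\cH)\geq
\begin{cases}
2^t+1 & \text{for odd } n,\\
2^t+2 & \text{for even } n,
\end{cases}
\]
then $\cH$ has a hamiltonian Berge cycle.
\end{thm}

Two constructions from~\cite{FKL} show that the bound cannot be lowered for any $n\geq 3$.

\smallskip
--- For $n=2t+1$, take all subsets of two $(t+1)$-sets with exactly one common vertex. The minimum degree is $2^t$, and the common vertex is a cut vertex.

--- For $n=2t+2$, take all subsets of two disjoint $(t+1)$-sets, together with the whole vertex set. The minimum degree is $2^t+1$. Only one edge meets both halves, while a hamiltonian Berge cycle would need two.
\smallskip

Our main lemma also gives the other two Dirac-type theorems of~\cite{FKL}.

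\begin{thm}[F\"uredi, Kostochka, Luo~\cite{FKL}]\label{long}
Let $\cH$ be a hypergraph.

{\rm (a)} If $k\geq 2$ and $\delta(\cH)\geq 2^{k-2}+1$, then $\cH$ has a Berge path with $k$ vertices.

{\rm (b)} If $k\geq 3$ and $\delta(\cH)\geq 2^{k-2}+2$, then $\cH$ has a Berge cycle of length at least $k$.
\end{thm}

The tools we combine are known. Rotations are due to P\'osa~\cite{Posa}, and Lemma~\ref{cross} is the usual crossing argument, versions of which appear for Berge paths in~\cite{Salia,CJW}. Choosing a longest path of least total edge size, and charging its edges to missing sets, comes from the proof of Theorem~\ref{long} in~\cite[Section~4]{FKL}. There an edge $e_i$ containing $v_1$ is typically charged to the triple $\{v_1,v_i,v_{i+1}\}$. Rotations are used in~\cite[Sections~2 and~4]{KLM} to exclude certain unused $r$-sets through $v_1$ and $v_{i+1}$ in $r$-uniform hypergraphs.

The new step is to charge $e_i$, by means of a rotation, to the {\em pair} $\{v_1,v_{i+1}\}$. This pair depends only on the vertex $v_{i+1}$, which is the one that the crossing argument controls. As a result the count gives the exact threshold at once.

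\section{Hamiltonian Berge cycles}

\subsection{Two lemmas on Berge paths}

Let $P=v_1,e_1,\dots,e_{p-1},v_p$ be a Berge path in $\cH$. Call an edge of $\cH$ {\em free} if it is not one of $e_1,\dots,e_{p-1}$, and define
\begin{align*}
A=A(P)&=\{i\in[p-1]: \text{some free edge contains } v_1 \text{ and } v_{i+1}\},\\
B=B(P)&=\{i\in[p-1]: \text{some free edge contains } v_i \text{ and } v_p\},\\
I=I(P)&=\{i\in[p-1]: v_1\in e_i\}.
\end{align*}
Reversing $P$ interchanges $|A|$ and $|B|$. If an edge $f\supseteq\{v_1,v_{i+1}\}$ is free or equals $e_i$, then the {\em rotation}
\[
P(i,f)=v_i,e_{i-1},v_{i-1},\dots,v_1,f,v_{i+1},e_{i+1},\dots,v_p
\]
is a Berge path with the same vertices as $P$, which uses $f$ in place of $e_i$.

Following~\cite{FKL}, call $P$ a {\em best path} if $p$ is as large as possible and, subject to this, $\sum_i|e_i|$ is as small as possible.

\begin{lem}\label{degree}
If $P$ is a best path, then $\deg(v_1)\leq 2^{|A|}+|I\setminus A|$.
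\end{lem}

\begin{proof}
Since $P$ cannot be extended, every free edge containing $v_1$ consists of vertices of $P$. It is therefore one of the $2^{|A|}$ sets $S$ with
\[
v_1\in S\subseteq\{v_1\}\cup\{v_{i+1}: i\in A\}.
\]
For each $i\in I\cap A$, the pair $f=\{v_1,v_{i+1}\}$ is such a set, but it is not a free edge. Indeed, if it were free, then it would be a proper subset of $e_i$, and $P(i,f)$ would have smaller total edge size than $P$. So $v_1$ lies in at most $2^{|A|}-|I\cap A|$ free edges, and it lies in exactly $|I|$ edges of $P$.
\end{proof}

\begin{lem}\label{cross}
If $P$ is a hamiltonian Berge path and $\cH$ has no hamiltonian Berge cycle, then $B$ is disjoint from $A\cup I$.
\end{lem}

\begin{proof}
Suppose that $i\in B\cap(A\cup I)$. Take a free edge $g\supseteq\{v_i,v_p\}$, and an edge $f\supseteq\{v_1,v_{i+1}\}$ that is free or equals $e_i$. We have $v_1\notin g$, since otherwise $g$ closes $P$ to a hamiltonian Berge cycle. Hence $g\neq f$, so $g$ is not an edge of $P(i,f)$. But $g$ contains both ends of $P(i,f)$, and thus closes it to a hamiltonian Berge cycle, a contradiction.
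\end{proof}

\subsection{Proof of Theorem~\ref{main} for $n\geq 7$}\label{large}

For both parities of $n$, the hypothesis reads
\begin{equation}\label{hyp}
\delta(\cH)\geq 2^t-2t+n.
\end{equation}
Suppose the theorem fails for some $n\geq 3$, and let $\cH$ be an $n$-vertex counterexample with the most edges. Some pair of vertices is not an edge of $\cH$, and adding it creates a hamiltonian Berge cycle. So $\cH$ has a hamiltonian Berge path, and every best path is hamiltonian.

Take a best path $P=v_1,e_1,\dots,e_{n-1},v_n$, oriented so that $a:=|A|\leq|B|$. By Lemma~\ref{cross}, the sets $A$, $I\setminus A$ and $B$ are pairwise disjoint subsets of $[n-1]$. Hence $a\leq t$ and $|I\setminus A|\leq n-1-2a$, and Lemma~\ref{degree} gives
\begin{equation}\label{bound}
\deg(v_1)\leq 2^a-2a+n-1.
\end{equation}
The sequence $2^s-2s$ $(s=0,1,2,\dots)$ begins $1,0,0,2$ and is nondecreasing from $s=1$ on. Thus $2^a-2a\leq 2^t-2t$, and~\eqref{bound} contradicts~\eqref{hyp}, unless $a=0$ and $t\leq 2$. This proves the theorem for $n\geq 7$.\qed

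\subsection{Proof of Theorem~\ref{main} for $3\leq n\leq 6$}

Keep $\cH$ and $P$ from Section~\ref{large}. Only the case $a=0$ remains, and~\eqref{hyp} now says that $\delta(\cH)\geq n$. First we show:
\begin{equation}\label{ends}
\text{\em if one end of a hamiltonian Berge path $Q$ lies in all edges of $Q$, then so does the other.}
\end{equation}
Orient $Q$ so that $I(Q)=[n-1]$, and let $y$ be its last vertex. By Lemma~\ref{cross}, $B(Q)=\emptyset$, so the only edge outside $Q$ that can contain $y$ is $\{y\}$. As $\deg(y)\geq n$, all $n-1$ edges of $Q$ contain $y$. This proves~\eqref{ends}.

Since $a=0$, Lemma~\ref{degree} gives $n\leq 1+|I|$, so $v_1$ lies in all edges of $P$. By~\eqref{ends}, so does $v_n$. For each $i\in[n-1]$, the path $P(i,e_i)$ has the same edges as $P$, and its ends are $v_i$ and $v_n$. By~\eqref{ends} again, $v_i$ lies in all edges of $P$. Thus $e_1=e_2=V(\cH)$, although these edges are distinct.\qed

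\section{Long Berge paths and cycles}

\begin{proof}[Proof of Theorem~\ref{long}]
Let $P=v_1,e_1,\dots,e_{p-1},v_p$ be a best path. We use the inequality $2^a+c\leq 2^{a+c}$, valid for all integers $a,c\geq 0$.

(a) By Lemma~\ref{degree}, $2^{k-2}<\deg(v_1)\leq 2^{|A\cup I|}\leq 2^{p-1}$. Hence $p\geq k$.

(b) Suppose that every Berge cycle has length less than $k$. If $i\in A$, then a free edge closes $v_1,e_1,\dots,v_{i+1}$ to a cycle of length $i+1$, so $A\subseteq[k-2]$. If $i\in I$ and $i\geq 2$, then $e_i$ closes $v_1,e_1,\dots,v_i$ to a cycle of length $i$, so $I\subseteq[k-1]$. Lemma~\ref{degree} now gives
\[
\deg(v_1)\leq 2^{|A|}+(k-2-|A|)+1\leq 2^{k-2}+1,
\]
a contradiction.
\end{proof}

\end{document}
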